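\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\dist}{dist}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{alemma}{Lemma}
\renewcommand{\thealemma}{A.\arabic{alemma}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{The Group Square-Root Lasso:\\
Sharp Rates, and Optimal Tuning for Arbitrary Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bunea, Lederer and She showed that, for sparse signals and designs satisfying a compatibility condition, the Group Square-Root Lasso attains the usual error bounds of the Group Lasso without knowledge of the noise level $\sigma$. We first sharpen their bounds to the minimax rate, under the same condition on the design. For prediction, we then remove all conditions on the design and on the sparsity. Let $\sigma^2R^2$ be the prediction risk of the Group Lasso tuned by an oracle who knows both the signal and $\sigma$. We construct a $\sigma$-free estimator whose squared error is at most $\sigma^2R^2/(1-R^2/n)$, up to a factor arbitrarily close to one and a remainder of order $\sigma^2\log n$, whenever $R^2/n$ stays below one. The function $R^2/(1-R^2/n)$, the range of $R$ and the order of the remainder are all best possible. When $R^2=o(n)$, the same accuracy is attained by the Group Square-Root Lasso itself, with a data-driven tuning parameter.
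\end{abstract}

\begin{IEEEkeywords}
Group Square-Root Lasso, high dimensional regression, oracle inequality, tuning parameter, unknown variance
\end{IEEEkeywords}

\section{Introduction}

The accuracy of a penalized regression estimator depends on its tuning parameter, and the best value of that parameter depends on the noise level, the design and the signal. We ask how much is lost when the noise level and the signal are unknown. We observe
\begin{equation}\label{model}
Y=\mu+\sigma\epsilon,\qquad \epsilon\sim\mathcal N(0,I_n),\quad n\ge2,
\end{equation}
with unknown $\mu\in\RR^n$ and $\sigma>0$. The columns of a fixed design matrix $X\in\RR^{n\times p}$ are split into $q$ groups $X^1,\dots,X^q$ of sizes $T_1,\dots,T_q$, and $\beta\in\RR^p$ is split accordingly into $\beta^1,\dots,\beta^q$. The linear model is the case $\mu=X\beta^0$. We write $\|\cdot\|$ for the Euclidean norm and the operator norm.

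For a penalty vector $\lambda\in(0,\infty)^q$, let $\Omega_\lambda(\beta)=\sum_j\lambda_j\|\beta^j\|$. The Group Lasso of Yuan and Lin \cite{YL} and its residual are
\begin{equation}\label{GL}
\bar\beta_\lambda(y)\in\argmin_\beta\Big\{\tfrac12\|y-X\beta\|^2+\Omega_\lambda(\beta)\Big\},
\qquad r_\lambda(y):=y-X\bar\beta_\lambda(y).
\end{equation}
The theoretical choices of $\lambda$ in \eqref{GL} are proportional to $\sigma$. Building on the Square-Root Lasso \cite{BCW} (see also \cite{SZ}), Bunea, Lederer and She \cite{BLS} introduced the Group Square-Root Lasso (GSRL)
\begin{equation}\label{GSRL}
\hat\beta\in\argmin_\beta\big\{\|Y-X\beta\|+\Omega_\lambda(\beta)\big\}.
\end{equation}
Their main result bounds its prediction and estimation errors under a Compatibility Condition with constant $\kappa$, for a $\sigma$-free choice $\lambda_j\propto\sqrt{T_j}$. For $s$ active groups of size $T$, each group having orthogonal columns, their bound on $\|X(\hat\beta-\beta^0)\|^2$ at confidence $1-\alpha$ has order $\sigma^2s\{T+\log(2q/\alpha)\}/\kappa^2$.

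Later work went in two directions. The first concerns rates. Stucky and van de Geer \cite{SvdG} proved sharp oracle inequalities for square-root estimators with general norm penalties. Without groups, $\log p$ was replaced by the optimal $\log(p/s)$ by Bellec et al.\ \cite{BLT} for known $\sigma$ (see also \cite{Bnb}) and by Derumigny \cite{Der} for unknown $\sigma$. These results use restricted eigenvalue conditions, which are stronger than compatibility.

The second direction compares a procedure with the best point on the regularization path, for an arbitrary design. Bellec \cite[Problems 1 and 2]{Bagg} formulates this goal for the Lasso. His aggregate, which needs an upper estimate of $\sigma$, and the LinSelect procedure \cite{BGH,GHV} have remainders that grow with the size of the selected model. For the Lasso the remainder has order $\sigma^2\|\bar\beta_\lambda\|_0\log(ep/\|\bar\beta_\lambda\|_0)$, which is typically at least as large as the risk to be matched. For known $\sigma$, tuning by Stein's unbiased risk estimate is analyzed in \cite{BZ,Bar}, with remainders that can be of order $\sigma^2\sqrt n$. For linear estimators, sharp results with unknown $\sigma$ are available \cite{AB}. Verzelen \cite{Ver} showed that adaptation to both $\sigma$ and $s$ fails once $s\log(p/s)$ exceeds a large multiple of $n$.

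This paper proves the following.

\smallskip
\noindent (a) Under the Compatibility Condition alone, the GSRL attains $\sigma^2[s\{T+\log(2q/s)\}/\kappa^2+\log(1/\alpha)]$, with a corresponding estimation bound.

\noindent (b) For every design and every mean, a $\sigma$-free estimator built from the GSRL path attains $\sigma^2R^2/(1-R^2/n)$, up to a factor close to one and a remainder of order $\sigma^2\log n$. Here $\sigma^2R^2$ is the risk of the optimally tuned Group Lasso, and $R^2/n$ is bounded away from one.

\noindent (c) When $R^2=o(n)$, a data-driven tuning parameter gives the same guarantee for the GSRL itself.

\noindent (d) No estimator can improve the leading term, the range or the order of the remainder in (b).

\smallskip
Section II contains (a)--(c) and Section III contains (d). All proofs are in the Appendix.

\section{Theoretical Properties of the Group Square-Root Lasso}

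Throughout, $c$ and $C$ denote positive absolute constants. For $S\subseteq\{1,\dots,q\}$ we put $s=|S|$ and $s^*=\sum_{j\in S}T_j$, and $\delta_S$ is the vector $\delta$ with the groups outside $S$ set to zero.

\subsection{Estimation and Prediction}

In this subsection the columns of $X$ have norm $\sqrt n$. Let $\zeta_j=\|X^j\|^2/n$ and $\zeta=\max_j\zeta_j$.

\paragraph*{Compatibility Condition (CC)} The pair $(S,\lambda)$ satisfies CC with constants $\kappa>0$ and $\gamma>1$ if, for all $\delta$ with $\Omega_\lambda(\delta_{S^c})\le\gamma\,\Omega_\lambda(\delta_S)$,
\begin{equation}\label{CC}
\Omega_\lambda(\delta_S)\le\frac{B\|X\delta\|}{\sqrt n},
\qquad\text{where}\quad B:=\frac1\kappa\Big(\sum_{j\in S}\lambda_j^2\Big)^{1/2}.
\end{equation}
The constants $\kappa,\gamma$ are unchanged when $\lambda$ is rescaled. For $\lambda_j\propto\sqrt{T_j}$ this is the condition of \cite{BLS}, and $B<\sqrt n$ is their restriction on the sparsity.

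The analysis in \cite{BLS} requires the penalty to dominate the noise in every group, which forces the factor $\log(q/\alpha)$. We allow about $k$ exceptions. For $1\le k\le q$ let
\[
\nu_j(k):=\sqrt{T_j}+\sqrt{2\zeta_j\log(2q/k)}.
\]
Lemma \ref{noise} shows that the exceptions cost only $\sqrt{2k}$, however the groups are correlated.

\begin{theorem}\label{fixed}
Let $\mu=X\beta^0$ and $S=\{j:\beta^{0j}\ne0\}$. Let $1\le k\le q$, $\eta\in(0,1]$ and
\[
\lambda_j\ge(1+\eta)\frac{\gamma}{\gamma-1}\,\nu_j(k),\qquad 1\le j\le q.
\]
Assume that $(S,\lambda)$ satisfies CC with constants $\kappa,\gamma$, and that $B<\sqrt n$. Let $\alpha\in(0,1)$ satisfy $x:=1+\sqrt{2\log(3/\alpha)}\le\eta\sqrt n/4$, and put
\[
Q:=B+\sqrt{s^*}+\sqrt{2k}+2x,\qquad m:=\min\{1-B^2/n,\ \eta/3\}.
\]
Then, with probability at least $1-\alpha$, every solution of \eqref{GSRL} satisfies
\[
\|X(\hat\beta-\beta^0)\|\le\frac{\sigma Q}{m},\qquad
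\Omega_\lambda(\hat\beta-\beta^0)\le\frac{\gamma+1}{\gamma-1}\cdot\frac{5\sigma Q^2}{\eta m\sqrt n}.
\]
If $Q<\eta\sqrt n/4$, one may take $m=1-B^2/n$.
\end{theorem}

\begin{remark}
The tuning of \cite{BLS} is admissible here with $k=1$ and $1+\eta=\sqrt2$. To see the gain, take groups of equal size $T$, $k=s$, and the smallest admissible constant vector $\lambda$. For fixed $\gamma,\eta$, for $\kappa\le1$ and for $B^2/n$ bounded away from one, the squared prediction error is at most of order
\[
\sigma^2\Big\{\frac{sT+\zeta s\log(2q/s)}{\kappa^2}+\log\frac1\alpha\Big\},
\qquad\text{in place of}\qquad
\sigma^2\,\frac{\zeta sT+\zeta s\log(2q/\alpha)}{\kappa^2}.
\]
The rate $s\{T+\log(2q/s)\}$ is minimax for well-conditioned designs \cite{LPGT}. The tuning no longer depends on $\alpha$. It does depend on $s$, and Corollary \ref{adapt} removes that dependence for prediction.
\end{remark}

\subsection{Choice of the Tuning Parameter}

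From now on $X$ and $\mu$ are arbitrary. Fix a set $\Lambda\subset(0,\infty)^q$ of $M$ weight vectors. The usual choice is the single vector $(\sqrt{T_j})_j$. Our benchmark is the oracle risk
\begin{equation}\label{R}
R^2:=\inf_{\lambda\in\Lambda,\ t>0}\ \sigma^{-2}\,\EE\|X\bar\beta_{t\lambda}(Y)-\mu\|^2 .
\end{equation}
For $y\ne0$ the residual $r_\lambda(y)$ is nonzero, and the optimality conditions show that $\bar\beta_\lambda(y)$ is a GSRL solution for the response $y$ and the penalty $\lambda/\|r_\lambda(y)\|$. We may therefore use \eqref{GL} to parametrize the GSRL path.

A good residual points in nearly the same direction as the noise. The noise is not observed, but we can add a small known amount to it and check which residual is best aligned with the added part. This comparison does not involve $\sigma$.

Fix $\eta\in(0,1/2]$, draw $w\sim\mathcal N(0,I_n)$ independently of $Y$, and let $Y_b=Y+bw$. A \emph{level} is a number $b\in\{2^i:i\in\mathbb Z\}$. For each $\lambda\in\Lambda$ and each integer $1\le i\le\lceil600n/\eta^2\rceil$, pick one $t>0$ with
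\[
(i-1)b^2\le\|r_{t\lambda}(Y_b)\|^2<ib^2,
\]
if there is one. Any measurable rule that uses $Y$ and $w$ only through $Y_b$ will do. The resulting residuals are the \emph{candidates} at level $b$. The \emph{score} of a candidate $r$ is $\ip wr/(\sqrt n\|r\|)$. A level is \emph{accepted} if one of its candidates has score at least $\eta/4$.

\begin{enumerate}
\item Start at the smallest level $b\ge\|Y\|$ and halve $b$ until a level is not accepted. Let $\hat b$ be the last accepted level.
\item Let $\hat r$ be the candidate at level $\hat b$ with the largest score, call that score $\hat\varphi$, and set
\begin{equation}\label{mutilde}
\tilde\mu:=Y_{\hat b}-\frac{\hat b\sqrt n}{\hat\varphi}\,\frac{\hat r}{\|\hat r\|}.
\end{equation}
\item Let $\check r=r_{\check\lambda}(Y_{\hat b})$ be the candidate at level $\hat b$ closest to $\hat bw/\hat\varphi^2$. Set $\hat\lambda:=\sqrt{1-\hat\varphi^2}\,\check\lambda$ and $\check\beta:=\bar\beta_{\hat\lambda}(Y)$.
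\end{enumerate}
An output that is undefined is set to zero. Note that $\check\beta$ solves \eqref{GSRL} for the original response $Y$, with the data-driven penalty $\hat\lambda/\|r_{\hat\lambda}(Y)\|$.

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ with the following property. Let $\alpha\in(0,1)$ and $\ell:=\sqrt{\log(nM/\alpha)}$ satisfy $\ell^2\le c\eta^3n$. For every $X$, $\mu$ and $\sigma$ with $R^2\le(1-\eta)n$, the following hold with probability at least $1-\alpha$.

\noindent (i) The estimator \eqref{mutilde} satisfies
\[
\frac{\|\tilde\mu-\mu\|}{\sigma}\le(1+\eta)\frac{R}{\sqrt{1-R^2/n}}+\frac{C\ell}{\eta^2}.
\]
(ii) If $R^2\le cn$, then
\[
\frac{\|X\check\beta-\mu\|}{\sigma}\le\Big(1+\eta+\frac{CR}{\sqrt n}\Big)R+\frac{C\ell}{\eta}.
\]
(iii) The benchmark is not much larger than the best realized error on the path:
\[
R\le\inf_{\lambda\in\Lambda,\ t>0}\frac{\|X\bar\beta_{t\lambda}(Y)-\mu\|}{\sigma}+C\ell .
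\]
\end{theorem}

For example, take $M=1$, $\alpha=1/n$ and $\eta=1/\log n$. Along any sequence of problems with $\log^3n\ll R^2\ll n$, the error of $\check\beta$ is then $1+o(1)$ times the smallest error on the path, with probability tending to one. In the linear model, projecting $\tilde\mu$ onto the column space of $X$ can only reduce its error.

\begin{remark}
Several ingredients are known. Splitting a Gaussian observation by adding noise is classical when $\sigma$ is known \cite{Nem,OLT}, and the score is related to randomized generalized cross-validation \cite{Gir}. The rescaling of the residual in \eqref{mutilde} is a randomized form of the divergence-free correction used in message passing \cite{MP}. Tachella et al.\ \cite{TDJ} proposed divergence-free denoisers for unknown noise levels. In a Bayesian setting where the law of $Y$ is available, they found the expression $R^2/(1-R^2/n)$, with $\sigma^2R^2$ the Bayes risk. Theorem \ref{main} instead uses one observation and holds at each fixed $\mu$ with $R^2\le(1-\eta)n$.
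\end{remark}

Any bound on the risk of the Group Lasso now transfers to $\tilde\mu$ and $\check\beta$, even if it requires a tuning parameter that depends on unknown quantities. Here is one such bound.

\begin{lemma}\label{Rbound}
Let the columns of $X$ have norm $\sqrt n$, let $\beta\in\RR^p$ have active set $S$, and let $1\le k\le q$. Let $\lambda$ be a positive multiple of an element of $\Lambda$ such that $(S,\lambda)$ satisfies CC and $\lambda_j\ge\gamma\nu_j(k)/(\gamma-1)$ for all $j$. Then
\[
R^2\le\sigma^{-2}\|X\beta-\mu\|^2+\big(B+\sqrt{s^*}+\sqrt{2k}+1\big)^2 .
\]
\end{lemma}

\begin{corollary}\label{adapt}
Let the columns of $X$ have norm $\sqrt n$, and take $\Lambda=\{\nu(1),\dots,\nu(q)\}$ and $\eta=1/2$. Let $\mu=X\beta^0$ with active set $S\ne\emptyset$, and assume that $(S,\nu(s))$ satisfies CC with $\kappa\le1$. Put
\[
V:=\Big(\frac{\gamma}{\gamma-1}\Big)^2\,\frac{s^*+\zeta s\log(2q/s)}{\kappa^2}+\log\frac n\alpha .
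\]
If $V\le cn$, then $\|X(\check\beta-\beta^0)\|^2\le C\sigma^2V$ with probability at least $1-\alpha$.
\end{corollary}

This follows from Theorem \ref{main}(ii) and Lemma \ref{Rbound} with $k=s$, since $\log M\le s\log(2q/s)$. The procedure uses none of $\sigma,s,\kappa,\gamma,\alpha$. For groups of equal size the same argument works with $\Lambda=\{(1,\dots,1)\}$, under exactly the design condition of \cite{BLS}.

\section{Lower Bounds}

We first show that the factor $1/(1-R^2/n)$ is the exact price of not knowing $\sigma$. At $\mu=0$ we have $R=0$, so any competitor of $\tilde\mu$ must have squared error $o(n)$ there.

\begin{theorem}\label{low1}
Let $X=\sqrt nI_n$, with $q=o(n)$ groups and $\Lambda=\{(\sqrt{T_j})_j\}$. Let $\hat\mu$ be any sequence of possibly randomized estimators that do not depend on $\sigma$, such that $\|\hat\mu\|^2/n\to0$ in probability when $\mu=0$ and $\sigma=1$. Then for every $\rho\in(0,1)$ there are $\sigma>0$ and means $\mu=\mu_n$ for which
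\[
R^2\le(\rho+o(1))\,n\qquad\text{and}\qquad
\frac{\|\hat\mu-\mu\|^2}{n\sigma^2}\longrightarrow\frac{\rho}{1-\rho}\quad\text{in probability}.
\]
\end{theorem}

Letting $\rho\uparrow1$ shows that no such estimator has squared error $O(n\sigma^2)$ uniformly over $R^2<n$. Hence $R^2/n$ must stay away from one. The next result shows that a remainder of order $\log n$ is necessary even when $\sigma$ is known.

\begin{theorem}\label{low2}
Let $\sigma=1$ and $\Lambda=\{(1,\dots,1)\}$. For all large $n$ there are a design with $q=\lfloor n^{1/5}\rfloor$ groups of equal size and means $\mu_1,\dots,\mu_q$, each generated by one group, such that $R\le C$ at every $\mu_i$, while every estimator $\hat\mu$ satisfies
\[
\max_{1\le i\le q}\PP_{\mu_i}\Big(\|\hat\mu-\mu_i\|^2\ge\frac{\log n}{50}\Big)\ge\frac12 .
\]
\end{theorem}

\begin{remark}
These lower bounds concern the class of all designs, as in Theorem \ref{main}. In particular, the columns in Theorem \ref{low2} are not normalized. We do not claim that the powers of $\eta$ in Theorem \ref{main} are optimal. Our proofs rely on Gaussian noise, and we do not treat subset recovery.
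\end{remark}

\section*{Appendix}

\subsection*{Proofs for Section II}

We use two published facts about $g\sim\mathcal N(0,I_n)$. First, if $F$ is $1$-Lipschitz, then $\operatorname{Var}F(g)\le1$ and $\PP(F(g)-\EE F(g)\ge x)\le e^{-x^2/2}$ for $x\ge0$ \cite[Theorems 3.20 and 5.6]{BLM}. If also $F\ge0$, it follows that
\begin{equation}\label{conc}
\PP\Big(\big|F(g)-\{\EE F(g)^2\}^{1/2}\big|>1+x\Big)\le2e^{-x^2/2}.
\end{equation}
Second, Royen's Gaussian correlation inequality \cite{Roy} states that $\PP(g\in\bigcap_jA_j)\ge\prod_j\PP(g\in A_j)$ for finitely many closed convex sets $A_j$ that are symmetric about the origin.

In the first lemma, the projection off the active columns follows \cite{DHL}. Combining a correlation inequality with concentration is familiar from discrepancy theory; see \cite{Rot}.

\begin{alemma}\label{noise}
Let the columns of $X$ have norm $\sqrt n$. For every $S$ and $1\le k\le q$ there is a $1$-Lipschitz function $d\ge0$ with $\EE d(\epsilon)\le\sqrt{s^*}+\sqrt{2k}$ such that
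\[
\ip\epsilon{X\delta}\le\sqrt n\sum_{j\notin S}\nu_j(k)\|\delta^j\|+d(\epsilon)\|X\delta\|\qquad\text{for all }\delta\in\RR^p.
\]
\end{alemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto the span of the groups in $S$. The function $z\mapsto\|(X^j)'(I-\Pi)z\|$ is $\sqrt{n\zeta_j}$-Lipschitz and has Gaussian mean at most $\sqrt{nT_j}$. The symmetric convex set $A_j$ on which it is at most $\sqrt n\,\nu_j(k)$ therefore has probability at least $1-k/(2q)$. By Royen's inequality, $A=\bigcap_jA_j$ satisfies
\[
\PP(\epsilon\in A)\ge\{1-k/(2q)\}^q\ge e^{-k}.
\]
Concentration applied to $-\dist(\cdot,A)$ gives $\PP(\epsilon\in A)\le\exp[-\{\EE\dist(\epsilon,A)\}^2/2]$. Hence $\EE\dist(\epsilon,A)\le\sqrt{2k}$.

Let $d$ be the distance to $(I-\Pi)A=A\cap\ker\Pi$. Then $d(\epsilon)\le\|\Pi\epsilon\|+\dist(\epsilon,A)$, which bounds its mean. If $z$ is the point of $A\cap\ker\Pi$ nearest to $\epsilon$, then $\ip z{X\delta}\le\sqrt n\sum_{j\notin S}\nu_j(k)\|\delta^j\|$ and $\ip{\epsilon-z}{X\delta}\le d(\epsilon)\|X\delta\|$.
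\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Write $\Omega=\Omega_\lambda$ and $\rho=B/\sqrt n$. Treating the inside and the outside of the cone in CC separately, we obtain
\begin{equation}\label{CC2}
\Omega(\delta_S)\le\Omega(\delta_{S^c})/\gamma+\rho\|X\delta\|\qquad\text{for all }\delta.
\end{equation}
With probability at least $1-\alpha$ we have $|\|\epsilon\|-\sqrt n|\le x$ and $d(\epsilon)\le\sqrt{s^*}+\sqrt{2k}+x$. We work on this event. Let $\delta=\hat\beta-\beta^0$, $h=X\delta$ and $r=\sigma\epsilon-h$, and put
\[
H=\|h\|,\quad A=(1-1/\gamma)\,\Omega(\delta_{S^c}),\quad E=\sigma\|\epsilon\|,\quad D=\sigma d(\epsilon),\quad\vartheta=1-\eta/3 .
\]
Then $D+\rho E\le\sigma Q$ and $E\ge(1-\eta/4)\sigma\sqrt n$. Since $(1+\eta)(1-\eta/3)(1-\eta/4)\ge1$, Lemma \ref{noise} gives
\begin{equation}\label{up}
\sigma\ip\epsilon h\le\vartheta EA+DH.
\end{equation}
By optimality there is $u$ with $\|u\|\le1$, $r=\|r\|u$ and $X'u\in\partial\Omega(\hat\beta)$. This includes the case $r=0$. By \eqref{CC2},
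\begin{equation}\label{down}
\ip uh\ge\Omega(\hat\beta)-\Omega(\beta^0)\ge\Omega(\delta_{S^c})-\Omega(\delta_S)\ge A-\rho H .
\end{equation}
Cauchy--Schwarz gives $\ip uh\le E-\|r\|\le\sigma\ip\epsilon h/E$, so
\begin{equation}\label{chain}
A-\rho H\le E-\|r\|\le\vartheta A+DH/E .
\end{equation}
Moreover, $H^2=\sigma\ip\epsilon h-\|r\|\ip uh$, and therefore
\begin{equation}\label{square}
H^2\le(\vartheta E-\|r\|)A+(D+\rho\|r\|)H .
\end{equation}

Suppose that $\|r\|\ge\vartheta E$. By \eqref{chain}, $\|r\|\le E+\rho H$. So \eqref{square} gives $H\le D+\rho E+\rho^2H$, and hence $H\le\sigma Q/(1-\rho^2)$.

Suppose that $\|r\|<\vartheta E$. The triangle inequality gives $0<E-\|r\|\le H$, so $A\le(1+\rho)H$ by \eqref{chain}. Now \eqref{square} yields
\[
E-\|r\|\le H\le\vartheta E-\|r\|+D+\vartheta\rho E .
\]
Thus $(1-\vartheta)E\le\sigma Q$. This forces $Q\ge\eta\sqrt n/4$, and it gives $H\le\vartheta E+\sigma Q\le\sigma Q/(1-\vartheta)$. The prediction bounds follow.

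Finally, \eqref{chain} gives $A\le\sigma QH/\{(1-\vartheta)E\}\le4QH/(\eta\sqrt n)$. By \eqref{CC2}, $\Omega(\delta)\le\frac{\gamma+1}{\gamma-1}A+\rho H$. Since $\rho\le Q/\sqrt n$, the estimation bound follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Rbound}]
Let $\bar\beta=\bar\beta_{\sigma\sqrt n\lambda}(Y)$, $\delta=\bar\beta-\beta$ and $h=X\delta$, and define $A$ as in the previous proof. As in \eqref{down}, optimality gives $\ip{Y-X\bar\beta}h\ge\sigma\sqrt nA-\sigma B\|h\|$. Lemma \ref{noise} gives $\ip\epsilon h\le\sqrt nA+d(\epsilon)\|h\|$. Therefore
\[
\|X\bar\beta-\mu\|^2-\|X\beta-\mu\|^2=2\ip{X\bar\beta-\mu}h-\|h\|^2
\le2\sigma\{B+d(\epsilon)\}\|h\|-\|h\|^2\le\sigma^2\{B+d(\epsilon)\}^2 .
\]
Take expectations and use $\operatorname{Var}d(\epsilon)\le1$.
\end{proof}

The proof of Theorem \ref{main} needs two more lemmas. Let
\[
K_\lambda=\{z\in\RR^n:\|(X^j)'z\|\le\lambda_j\text{ for all }j\},
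\]
and let $P_K$ denote the projection onto a closed convex set $K$. The optimality conditions for \eqref{GL} say that $r=r_\lambda(y)$ lies in $K_\lambda$ and that $\ip r{X\bar\beta}=\Omega_\lambda(\bar\beta)$. Since $\Omega_\lambda(\bar\beta)\ge\ip z{X\bar\beta}$ for all $z\in K_\lambda$, we get $r_\lambda(y)=P_{K_\lambda}(y)$. In particular, both the residual and the fit are $1$-Lipschitz in $y$, a fact used for concentration in \cite{BT}.

The next lemma collects standard consequences of monotonicity. For the dependence of such errors on the noise level, compare \cite{OH}.

\begin{alemma}\label{proj}
Let $K$ be a nonempty closed convex set and $r_t=P_{tK}(y)$.

\noindent (a) $\|r_t-r_{t'}\|\le|1-t'/t|\,\|r_t\|$ for all $t,t'>0$.

\noindent (b) $\|r_t-r_{t'}\|^2\le\|r_t\|^2-\|r_{t'}\|^2$ for $0<t'\le t$.

\noindent (c) The functions $F_\omega(z)=\|z-P_K(\mu/\omega+z)\|$ are $1$-Lipschitz, and $F_\omega\le F_\sigma\le(\omega/\sigma)F_\omega$ for $\omega\ge\sigma>0$.
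\end{alemma}

\begin{proof}
If $v,v'$ are outer normal vectors of $K$ at $a,a'$, then $\ip{v-v'}{a-a'}\ge0$. The vector $y-r_t$ is normal at $r_t/t$. Hence $\ip{r_t-r_{t'}}{r_t/t-r_{t'}/t'}\le0$, that is,
\[
\|r_t-r_{t'}\|^2\le(1-t'/t)\ip{r_t}{r_t-r_{t'}} .
\]
This gives (a). For $t'<t$ it also gives $\|r_t-r_{t'}\|^2\le\ip{r_t}{r_t-r_{t'}}$, so $\ip{r_{t'}}{r_t-r_{t'}}\ge0$, which is (b).

The Lipschitz property in (c) holds because $I-P_K$ is nonexpansive. Let $h_\omega=z-P_K(\mu/\omega+z)$. The vector $\mu+\omega h_\omega$ is normal at $z-h_\omega$, so $\ip{\sigma h_\sigma-\omega h_\omega}{h_\sigma-h_\omega}\le0$. By Cauchy--Schwarz,
$(\|h_\sigma\|-\|h_\omega\|)(\sigma\|h_\sigma\|-\omega\|h_\omega\|)\le0$, which proves (c).
\end{proof}

\begin{alemma}\label{unif}
Fix $\lambda$ and $\omega>0$. Let $y=\mu+\omega z$ with $z\sim\mathcal N(0,I_n)$, and put $L(t)=\|X\bar\beta_{t\lambda}(y)-\mu\|/\omega$ and $\bar L(t)=\{\EE L(t)^2\}^{1/2}$. With probability at least $1-\alpha$,
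\[
\sup_{t>0}\big|\min\{L(t),2\sqrt n\}-\min\{\bar L(t),2\sqrt n\}\big|\le C\sqrt{\log(n/\alpha)} .
\]
\end{alemma}

\begin{proof}
By scaling, take $\omega=1$. Then $L(t)=\|z-r_t\|$ with $r_t=r_{t\lambda}(y)$, and $\|r_t\|$ is nondecreasing in $t$ by Lemma \ref{proj}(b). Split $(0,\infty)$ into the intervals
\[
J_i=\{t:i-1\le\EE\|r_t\|^2<i\},\quad1\le i\le9n,\qquad J_\infty=\{t:\EE\|r_t\|^2\ge9n\},
\]
discarding the empty ones, and fix $t_i\in J_i$.

The oscillation $O_i=\sup_{t,t'\in J_i}\|r_t-r_{t'}\|$ is $2$-Lipschitz in $z$. By Lemma \ref{proj}(b) and monotone convergence, $\EE O_i^2\le1$. Similarly, $N=\inf_{t\in J_\infty}\|r_t\|$ is $1$-Lipschitz with $\EE N^2\ge9n$. Let $x=C\sqrt{\log(n/\alpha)}$. By \eqref{conc} and a union bound, with probability at least $1-\alpha$ we have, for all $i$,
\[
O_i\le x,\qquad|L(t_i)-\bar L(t_i)|\le x,\qquad N\ge3\sqrt n-x,\qquad\|z\|\le\sqrt n+x .
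\]
For $t\in J_i$ we have $|L(t)-L(t_i)|\le O_i$ and $|\bar L(t)-\bar L(t_i)|\le1$, so $|L(t)-\bar L(t)|\le2x+1$. For $t\in J_\infty$ the triangle inequality gives $\bar L(t)\ge2\sqrt n$ and $L(t)\ge2\sqrt n-2x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: notation and the good event.}
For a level $b$ define, suppressing the dependence on $b$,
\[
\omega=\sqrt{\sigma^2+b^2},\qquad\varphi=\frac b\omega,\qquad z=\frac{\sigma\epsilon+bw}\omega,\qquad g=\frac{\sigma w-b\epsilon}\omega .
\]
The vectors $z$ and $g$ are independent and standard Gaussian, and
\begin{equation}\label{rot}
Y_b=\mu+\omega z,\qquad w=\varphi z+(\sigma/\omega)g .
\end{equation}
The candidates at level $b$ are functions of $z$. Let $\bar z=z/\|z\|$. For a candidate $r$ at angle $\theta_r\in[0,\pi]$ from $z$, write
\[
r/\|r\|=\bar z\cos\theta_r+v_r,\qquad v_r\perp z,\quad\|v_r\|=\sin\theta_r .
\]

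The ratio $\varphi$ increases with $b$, and it at most doubles when $b$ doubles. Let $b_0$ be the largest level with $\varphi\le\eta/8$, and $b_1$ the smallest level with $\varphi\ge\sqrt\eta/2$. Then $\eta\sigma/16<b_0<b_1<\sigma$, and $\varphi<\sqrt\eta$ at $b_1$. Let $\mathcal B$ be the deterministic set of levels in $[b_0,\sigma\sqrt n]$. The hypothesis on $\ell$ implies $1/\eta\le n$. Hence $|\mathcal B|\le C\log n$, and each level has at most $CMn^3$ candidates.

Choose a positive multiple $\lambda^\circ$ of an element of $\Lambda$ such that the Group Lasso with penalty $\sigma\lambda^\circ$ has risk at most $\sigma^2(R+1)^2$. Define $F_\omega$ as in Lemma \ref{proj}(c) with $K=K_{\lambda^\circ}$, so that $\EE F_\sigma(\epsilon)^2\le(R+1)^2$.

Let $\Delta=C_0\ell\ge1$, with $C_0$ a large absolute constant, and let $\tau=\Delta/\sqrt n$. Having fixed $C_0$, we take $c$ so small that
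\begin{equation}\label{small}
\tau\le\eta^{3/2}/100 .
\end{equation}
With probability at least $1-\alpha$, all of the following hold.
\begin{itemize}
\item[(E1)] $\|\epsilon\|\le2\sqrt n$, $\|w\|\le2\sqrt n$ and $\|Y\|\ge\sigma$. At every level $b\ge b_0$, $|\|z\|-\sqrt n|\le\Delta$ and $F_\sigma(z)\le R+\Delta$.
\item[(E2)] At every $b\in\mathcal B$ and for all candidates $r,r'$,
\[
|\ip g{\bar z}|\le\Delta,\qquad|\ip g{v_r}|\le\Delta\sin\theta_r,\qquad|\ip g{r-r'}|\le\Delta\|r-r'\| .
\]
\item[(E3)] The supremum in Lemma \ref{unif} is at most $\Delta$ for every $\lambda\in\Lambda$, both for $y=Y$ and for $y=Y_b$ with $b\in\mathcal B$.
\end{itemize}
Indeed, (E2) follows by conditioning on $z$ at each level and taking a union bound, and (E3) follows by a union bound. For (E1), apply \eqref{conc} to $\|Y\|/\sigma$, whose second moment is at least $n$. Apply it also to $\|\cdot\|$ and $F_\sigma$ at $\epsilon$, at $w$, and at $z$ for $b\in\mathcal B$. The remaining levels are then covered by the Lipschitz property, because
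\begin{equation}\label{large}
\|w-z\|\le(\sigma/\omega)(\|w\|+\|\epsilon\|)\le4\qquad\text{for }b>\sigma\sqrt n .
\end{equation}
The rest of the proof is deterministic. Claim (iii) follows at once from (E3) with $y=Y$.

\smallskip
\emph{Step 2: every level $b>b_0$ has a good candidate.}
The residual $r_*=r_{\omega\lambda^\circ}(Y_b)$ equals $\omega P_K(\mu/\omega+z)$. By Lemma \ref{proj}(c),
\[
\|z-r_*/\omega\|=F_\omega(z)\le F_\sigma(z)\le R+\Delta .
\]
Thus $\|r_*\|\le3\omega\sqrt n<24b\sqrt n/\eta$, so $\|r_*\|^2$ lies in one of the intervals that define the candidates. By Lemma \ref{proj}(b), some candidate $r^\circ$ satisfies $\|r^\circ-r_*\|\le b\le\omega$. Hence
\begin{equation}\label{good}
\|z-r^\circ/\omega\|\le R+2\Delta .
\end{equation}
Let $\theta_0=\arcsin(R/\sqrt n)$, so that $\cos\theta_0\ge\sqrt\eta$. By (E1) and \eqref{small},
\[
\frac{R+2\Delta}{\|z\|}\le\sin\theta_0+4\tau,\qquad1-(\sin\theta_0+4\tau)^2\ge\eta-9\tau\ge\eta/2 .
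\]
So $\theta^\circ:=\theta_{r^\circ}$ is acute, with $\sin\theta^\circ\le\sin\theta_0+4\tau$. The mean value theorem for $\arcsin$ gives
\begin{equation}\label{angle}
\cos\theta^\circ\ge\sqrt{\eta/2},\qquad\theta^\circ\le\theta_0+6\tau/\sqrt\eta .
\end{equation}

\smallskip
\emph{Step 3: the selected level.}
For $b\in\mathcal B$, equation \eqref{rot} together with (E1) and (E2) gives
\begin{equation}\label{score}
|\operatorname{score}(r)-a\cos\theta_r|\le\tau\sin\theta_r,\qquad
a:=\frac{\varphi\|z\|+(\sigma/\omega)\ip g{\bar z}}{\sqrt n},\qquad|a-\varphi|\le2\tau .
\end{equation}
Note that $a$ does not depend on $r$.

At $b_0$ every score is at most $\eta/8+3\tau<\eta/4$, so $b_0$ is not accepted. For $b_1\le b\le\sigma\sqrt n$, the score of $r^\circ$ is at least $(\sqrt\eta/2)\sqrt{\eta/2}-3\tau\ge\eta/4$. For $b>\sigma\sqrt n$ it is, by \eqref{large}, at least $(1-\tau)\sqrt{\eta/2}-4\tau\ge\eta/4$. Thus all levels $b\ge b_1$ are accepted. The search starts above $b_1$ because $\|Y\|\ge\sigma$. Therefore $b_0<\hat b\le b_1$.

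From now on $b=\hat b$. Then $b\in\mathcal B$ and
\begin{equation}\label{level}
\eta/8<\varphi<\sqrt\eta,\qquad\omega/\sigma\le(1-\eta)^{-1/2}\le1+\eta .
\end{equation}

\smallskip
\emph{Step 4: proof of (i).}
Let $\hat\theta=\theta_{\hat r}$. Since $\hat r$ maximizes the score, \eqref{score} gives
\[
a\cos\hat\theta+\tau\sin\hat\theta\ge a\cos\theta^\circ-\tau\sin\theta^\circ .
\]
Here $a\ge\eta/16$. With $\chi=\arctan(\tau/a)\le16\tau/\eta$, the inequality reads $\cos(\hat\theta-\chi)\ge\cos(\theta^\circ+\chi)$. As $\theta^\circ+\chi\in[0,\pi]$, we conclude that
\begin{equation}\label{hattheta}
\hat\theta\le\theta^\circ+2\chi\le\theta_0+38\tau/\eta .
\end{equation}
By \eqref{small}, the cosine is at least $\sqrt\eta/2$ on $[0,\theta_0+38\tau/\eta]$. Hence $\cos\hat\theta\ge\sqrt\eta/2$ and $\tan\hat\theta\le\tan\theta_0+152\tau/\eta^2$.

Put $G=\hat\varphi/\varphi$. By \eqref{score}, \eqref{level} and \eqref{small},
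\begin{equation}\label{G}
|G-\cos\hat\theta|\le24\tau/\eta,\qquad G\ge\sqrt\eta/4,\qquad\Big|\frac1G-\frac1{\cos\hat\theta}\Big|\le\frac{192\tau}{\eta^2}.
\end{equation}
With $\hat u=\hat r/\|\hat r\|$, definition \eqref{mutilde} gives $\tilde\mu-\mu=\omega(z-\sqrt n\,\hat u/G)$. Since $\|\bar z-\hat u/\cos\hat\theta\|=\tan\hat\theta$,
\[
\frac{\|\tilde\mu-\mu\|}{\omega\sqrt n}\le\tau+\tan\hat\theta+\frac{192\tau}{\eta^2}\le\tan\theta_0+\frac{345\tau}{\eta^2}.
\]
Now (i) follows from \eqref{level} and $\sqrt n\tan\theta_0=R/\sqrt{1-R^2/n}$.

\smallskip
\emph{Step 5: proof of (ii).}
Let $\xi=R^2/n+\tau/\eta$, which can be made smaller than any given absolute constant by decreasing $c$. By \eqref{hattheta} and \eqref{G}, $|G-1|\le C\xi$. By \eqref{rot}, the point that defines $\check r$ is
\[
\frac{bw}{\hat\varphi^2}=z'+\sigma'g,\qquad z'=\frac{\omega z}{G^2},\quad\sigma'=\frac\sigma{\varphi G^2}\le\frac{C\sigma}\eta .
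\]
Comparing $\check r$ with $r^\circ$ and using (E2), we get
\[
\|\check r-z'\|^2-\|r^\circ-z'\|^2\le2\sigma'\ip g{\check r-r^\circ}\le2\sigma'\Delta\big(\|\check r-z'\|+\|r^\circ-z'\|\big).
\]
So $\|\check r-z'\|\le\|r^\circ-z'\|+2\sigma'\Delta$. Since $\|z'-\omega z\|\le C\omega\sqrt n\,\xi$, \eqref{good} yields
\[
\|z-\check r/\omega\|\le R+C\sqrt n\,\xi\le\sqrt n/2 .
\]

It remains to pass from $Y_b$ to $Y$. Consider the deterministic functions
\[
\mathcal R_\omega(\lambda)=\omega^{-1}\big\{\EE\|X\bar\beta_\lambda(\mu+\omega\epsilon)-\mu\|^2\big\}^{1/2}.
\]
By (E3) for $Y_b$, we have $\mathcal R_\omega(\check\lambda)\le R+C\sqrt n\,\xi\le\sqrt n$. Let $\lambda'=(\sigma/\omega)\check\lambda=\sqrt{1-\varphi^2}\,\check\lambda$. The second inequality of Lemma \ref{proj}(c), applied to $K_{\check\lambda/\omega}$, gives $\mathcal R_\sigma(\lambda')\le(1+\eta)\mathcal R_\omega(\check\lambda)\le\frac32\sqrt n$. By (E3) for $Y$,
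\[
\|X\bar\beta_{\lambda'}(Y)-\mu\|\le\sigma\{(1+\eta)R+C\sqrt n\,\xi\} .
\]
In particular, $\|r_{\lambda'}(Y)\|\le C\sigma\sqrt n$. Finally, $\hat\lambda=t\lambda'$ with $t^2=(1-\varphi^2G^2)/(1-\varphi^2)$, and $|t-1|\le C\xi$ because $\varphi^2\le1/2$. By Lemma \ref{proj}(a), replacing $\lambda'$ by $\hat\lambda$ moves the fit by at most $C\sigma\sqrt n\,\xi$. Since $\sqrt n\,\xi=R^2/\sqrt n+C_0\ell/\eta$, this proves (ii).
\end{proof}

\subsection*{Proofs for Section III}

\begin{proof}[Proof of Theorem \ref{low1}]
We use the familiar fact that a Gaussian signal cannot be told apart from Gaussian noise; compare \cite{Ver,TDJ}. Let $\sigma^2=1-\rho$ and draw $\mu\sim\mathcal N(0,\rho I_n)$. Marginally $Y\sim\mathcal N(0,I_n)$, which is also its law when $\mu=0$ and $\sigma=1$.

The Group Lasso with $\lambda_j=(1-\rho)\sqrt{nT_j}$ has the fit $f$ with blocks
\[
f^j=\big(1-(1-\rho)\sqrt{T_j}/\|Y^j\|\big)_+Y^j .
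\]
The function $x\mapsto(x-(1-\rho)\sqrt{T_j})_+-\rho x$ is $1$-Lipschitz and vanishes at $\sqrt{T_j}$. Thus $\|f^j-\rho Y^j\|\le|\|Y^j\|-\sqrt{T_j}|$. Under the marginal law, the right side has second moment at most $\operatorname{Var}(\|Y^j\|^2)/T_j=2$. Since $q=o(n)$, the prior mean of
\[
\frac1n\EE_\mu\|f-\rho Y\|^2+\EE_\mu\min\Big\{1,\frac{\|\hat\mu\|^2}n\Big\}+\Big|\frac{\|\mu\|^2}n-\rho\Big|
\]
tends to zero. Choose deterministic $\mu=\mu_n$ along which this sum tends to zero. Then
\[
\EE_\mu\|\rho Y-\mu\|^2=(1-\rho)^2\|\mu\|^2+\rho^2\sigma^2n=(\rho+o(1))\sigma^2n .
\]
The same holds with $f$ in place of $\rho Y$, so $R^2\le(\rho+o(1))n$. On the other hand, $\|\hat\mu-\mu\|^2/n\to\rho$ in probability. Dividing by $\sigma^2=1-\rho$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{low2}]
We construct a design whose path passes close to each of $q$ separated means, at deterministic tuning parameters. Let $m=n-q-1$, and write vectors of $\RR^n$ as $z=(z_0,z',z'')\in\RR\times\RR^q\times\RR^m$. Let $e_1,\dots,e_q$ be the standard basis of $\RR^q$, and put
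\[
a=\tfrac12\sqrt{\log q},\qquad x_j=1+j/q,\qquad c_j=(4+x_j^2/2)^{1/2}.
\]
Group $j$ has size $m+1$ and acts on $(u,v)\in\RR\times\RR^m$ by
\[
X^j(u,v)=c_j^{-1}\big(\sqrt m\,u,\ aue_j,\ \sqrt{x_j}\,v\big).
\]
Let $\mu_i=X^i(c_i,0)=(\sqrt m,ae_i,0)$.

Fix $i$ and $\mu=\mu_i$. Use the constant penalty $\lambda_j=\sqrt{m/x_i}$, and define $W>0$ by $W^2=m(4/x_i-x_i/2)\in[m,7m/2]$. The set $K_\lambda$ is described by the constraints
\begin{equation}\label{constraints}
(\sqrt m\,z_0+az'_j)^2+x_j(\|z''\|^2-m)\le W^2+\frac{m(x_j-x_i)^2}{2x_i},\qquad1\le j\le q .
\end{equation}
Let $z=(z_0,\epsilon',\sqrt m\,\epsilon''/\|\epsilon''\|)$, where $z_0$ solves $\sqrt m\,z_0+a\epsilon'_i=W$. Then constraint $i$ holds with equality.

With probability tending to one, $\max_j|\epsilon'_j|\le\sqrt{\log n}$. On this event the left side of \eqref{constraints} is at most $(W+2\log n)^2=W^2+O(\sqrt n\log n)$. For $j\ne i$ the right side is at least $W^2+m/(4q^2)$, and $m/q^2$ has order $n^{3/5}$. So for large $n$ we have $z\in K_\lambda$, and also $|z_0|\le2$.

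The vector $f=(\sqrt m,ae_i,x_iz''/W)$ is a positive multiple of the gradient of constraint $i$ at $z$. Hence $P_{K_\lambda}(f+z)=z$, and the Group Lasso fit for the response $f+z$ is $f$. Moreover, $\|f-\mu_i\|\le2$. Since the fit is $1$-Lipschitz,
\[
\|X\bar\beta_\lambda(Y)-\mu_i\|\le\|Y-f-z\|+2\le4+\|\epsilon-z\|\le6+|\epsilon_0|+\big|\|\epsilon''\|-\sqrt m\big| .
\]
The error is thus bounded by an absolute constant with probability at least $1/2$. Its variance is at most one, so $R\le C$.

The means $\mu_i$ are at mutual distance $\sqrt2\,a$, and the pairwise Kullback--Leibler divergences equal $a^2$. By Fano's inequality, every rule for identifying $i$ has average error probability at least $1-(a^2+\log2)/\log q$, which is at least $1/2$ for $q\ge16$. The rule that picks the mean nearest to $\hat\mu$ can err only if $\|\hat\mu-\mu_i\|^2\ge a^2/2=(\log q)/8$. For large $n$ this exceeds $(\log n)/50$.
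\end{proof}

\end{document}
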